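\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{defin}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathcal T}
\newcommand{\BL}{\mathcal B}
\newcommand{\En}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\sine}{\mathbf s}
\newcommand{\lat}{\mathbf v}
\newcommand{\eps}{\varepsilon}

\title{\bf\Large From the maximal entropy exclusion measure to band-limited
mimicry of the sine process: sharp spacings and large deviations}
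\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract.}
A point process \emph{mimics the sine process at bandwidth $B$} if the two
processes have the same correlations against all test functions with Fourier
support in $[-B,B]^n$, for every $n$. Lagarias and Rodgers asked which lattices
can carry such a process, how large its minimal spacing can be, and whether its
spacings can be bounded. We answer the three questions for every $B>0$.

The lattice $a\Z$ carries a mimic if and only if $a\le 1/(1+B)$. The largest
possible minimal spacing is $1/(1+B)$, which is $1/2$ at the bandwidth of the
Alternative Hypothesis for zeta zeros. Every mimic has arbitrarily large
spacings with positive probability.

We also show that all mimics have the same large deviation rate for density
profiles below $1+B$, and that this threshold is optimal. The smallest possible
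probability of an empty interval of length $\ell$ is
$\cos(\pi/(2+2B))^{(1+B)^2\ell^2(1+o(1))}$.

The main tool is that the equilibrium of the maximal entropy exclusion process
is an exact quadrature rule for the sine process. Its exclusion constraint
turns out to be the only obstruction.}

{\small\tableofcontents}

\section{Introduction}

How much of a point process is determined by the low frequencies of its
correlation functions? The question comes from the zeros of the Riemann zeta
function. Their local statistics are expected to be those of the sine process,
but under the Riemann Hypothesis this is known only for test functions with
restricted Fourier support \cite{Mon,Hej,RS}. Lagarias and Rodgers \cite{LR20},
and independently Tao \cite{Tao}, showed that this information is compatible
with the \emph{Alternative Hypothesis}, in which all normalized spacings are
half-integers.

In \cite{LR21}, Lagarias and Rodgers isolated the underlying probabilistic
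problem. Let $S(x)=\sin(\pi x)/(\pi x)$ and
$\widehat\eta(\xi)=\int\eta(x)e^{-2\pi i\xi\cdot x}dx$. A point process
$u=\sum_j\delta_{u_j}$ mimics the sine process at bandwidth $B$ if
\begin{equation}\label{eq:mimic}
\E\sum_{j_1,\dots,j_n\ \mathrm{distinct}}\eta(u_{j_1},\dots,u_{j_n})
=\int_{\R^n}\eta(x)\det\big[S(x_i-x_j)\big]_{i,j\le n}\,dx
\end{equation}
for every $n\ge1$ and every Schwartz function $\eta$ such that $\widehat\eta$
is supported in $[-B,B]^n$. We write $\T_B$ for the class of these processes
(Definition~\ref{def:mimic}). Three questions were left open in \cite{LR21}.

\begin{itemize}
\item[(Q1)] \emph{For which $(a,B)$ is some $u\in\T_B$ supported on $a\Z$?}
Multiple points are allowed. Existence was proved for $B\le(1-a)/a$.
Non-existence was proved for $a\le1/2$, $B>(1-a)/a$, and for $a>1/2$,
$B\ge1/(2a)$. The region $a>1/2$, $(1-a)/a<B<1/(2a)$ remained undecided.

\item[(Q2)] \emph{What is the supremum $\mu(B)$ of the numbers $m$ such that
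some $u\in\T_B$ almost surely has all its spacings at least $m$?} The question
was asked for $B=1$. It was known that $1/2\le\mu(1)\le0.606894$, the upper
bound coming from \cite{CCLM}, and the value $1/2$ was suggested.

\item[(Q3)] \emph{Is the infimum $\lambda(B)$ of the numbers $m$ such that some
$u\in\T_B$ almost surely has all its spacings at most $m$ finite?} This was also
asked for $B=1$.
\end{itemize}

\subsection{Overview of the main results and ideas}

Throughout the paper, $B>0$ is fixed and
\[
h=1+B.
\]

\noindent{\bf 1.} Our starting point is the spectral structure used by Offret
\cite{Off} to study the maximal entropy exclusion process of $N$ particles on
the $L$th roots of unity. Its eigenfunctions are the Schur polynomials whose
diagram fits in an $N\times(L-N)$ box. They are orthonormal for its equilibrium
measure, and they are also orthonormal for the circular unitary ensemble (CUE)
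\cite[Sections 2.2 and 3.2]{Off}. The exclusion equilibrium is therefore an
exact quadrature rule for the CUE.

In \cite{Off} this common basis carries information from the lattice to the
continuum. We use it to build test functions. Given $L-N$ sites $\omega_k$, the
symmetric polynomial
\begin{equation}\label{eq:ring}
\prod_{j=1}^{N}P(z_j),\qquad P(z)=\prod_{k=1}^{L-N}(z-\omega_k),
\end{equation}
lies in the span of the eigenfunctions and vanishes on every lattice
configuration but one. Weighting by its squared modulus pins the exclusion
process at a configuration of our choice, for instance the packed one.
Orthogonality shows that the mean of this weight is the same for every process
with the right low-degree moments. Section~\ref{sec:model} sets up the
corresponding statements on the line.

\medskip
\noindent{\bf 2.} Section~\ref{sec:spacing} answers the three questions. In
short form, the result is as follows.

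\begin{theo}\label{thm:intro1}
Some process in $\T_B$ is supported on $a\Z$ if and only if $a(1+B)\le1$.
Moreover,
\[
\mu(B)=\frac1{1+B}\qquad\text{and}\qquad\lambda(B)=\infty .
\]
In particular, $\mu(1)=1/2$.
\end{theo}

The first assertion comes from splitting a cosine into a ``hole'' factor and a
``particle'' factor, as in \eqref{eq:ring}. The other two follow from the large
deviation estimates described next.

\medskip
\noindent{\bf 3.} Section~\ref{sec:ldp} states the main result of the paper
(Theorem~\ref{thm:ldp}). At scale $\ell$, every $u\in\T_B$ follows a given
density profile $\rho<1+B$ with probability
$\exp(-\ell^2\En(\rho)+o(\ell^2))$, where $\En$ is the logarithmic energy. The
lower bound remains true if we require a region where $\rho$ vanishes to contain
no point at all. This leads to a sharp quantitative answer to (Q3).

\begin{theo}\label{thm:intro2}
One has
\[
\lim_{\ell\to\infty}\frac1{\ell^2}\log\inf_{u\in\T_B}\Pp\big(u([0,\ell])=0\big)
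=(1+B)^2\log\cos\frac{\pi}{2(1+B)} .
\]
\end{theo}

For $B=1$, the smallest probability is thus $4^{-\ell^2(1+o(1))}$, and it is
attained to this order by the process of the Alternative Hypothesis. As
$B\to\infty$, the exponent tends to the value $-\pi^2/8$ of the sine process.

\subsection{Related results and perspectives}

{\bf 1.} The closest earlier work is \cite{LR21}. The existence half of
Theorem~\ref{thm:intro1}, and hence the bound $\mu(B)\ge1/(1+B)$, is due to
Lagarias and Rodgers, and Tao \cite{Tao} gave the circular version for $B=1$.
The non-existence results of \cite{LR21} rest on the sampling theorem, which
determines the correlations of a lattice process above the Nyquist bandwidth
$1/(2a)$. The undecided region lies below that bandwidth, and there we use
positivity. We know of no earlier solution of (Q1), (Q2) or (Q3), and of no
earlier large deviation result for the class $\T_B$.

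\medskip
\noindent{\bf 2.} Several ingredients are classical. Deducing support
properties from a Gaussian quadrature is the principle behind the
Chebyshev--Markov--Stieltjes inequalities \cite[\S3.41]{Sze}, and cubature rules
for symmetric polynomials appear in \cite{BSX}. Detecting unusual spacings with
a nonnegative weight is the strategy of Montgomery and Odlyzko \cite{MO}.
Reweighting a determinantal process by a multiplicative functional is treated in
\cite{Buf}. The logarithmic energy is the usual rate function of random matrix
theory \cite{BAG}; see \cite{HV} for counting statistics of the sine process.
Energy problems with an upper constraint on the density come from discrete
orthogonal polynomials \cite{Rak,DS}. Here the constraint is imposed by the
bandwidth, on processes that need not live on any lattice.

\medskip
\noindent{\bf 3.} We prove nothing new about zeta zeros without an extra
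hypothesis. The theorem of Rudnick and Sarnak \cite{RS} covers the frequencies
with $\sum_i|\xi_i|<2$, and this region contains a fixed cube $[-B,B]^n$ only for
finitely many $n$. Methods that use this kind of information give small-gap
constants strictly above $1/2$ and finite large-gap constants \cite{MO,CCLM,BM}.
Corollary~\ref{coro:zeta} shows what would follow from cubes, however thin, at
all levels $n$. We leave open the analogues of (Q2) and (Q3) for the
Rudnick--Sarnak region, and the classification of the processes that attain
$\mu(B)$.

\section{Model and preliminary results}\label{sec:model}

The results of this section are proved in Section~\ref{sec:proofmodel}.

\subsection{Band-limited mimicry}

A point process is a random locally finite measure $u=\sum_j\delta_{u_j}$ on
$\R$, in which points may be repeated. We write $u(\varphi)=\sum_j\varphi(u_j)$.
The \emph{spectrum} of a function is the support of its Fourier transform. By
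the Paley--Wiener theorem, a function in $L^2$ has spectrum in $[-b,b]$ exactly
when it extends to an entire function of exponential type at most $2\pi b$.

\begin{defin}\label{def:mimic}
The class $\T_B$ consists of the point processes $u$ that satisfy
\eqref{eq:mimic} and have uniform local moments, meaning that
$\sup_x\E\,u([x,x+1])^n<\infty$ for every $n$.
\end{defin}

The class is invariant under translations, although its members need not be
stationary. It contains the sine process $\sine$, which is the determinantal
process of the orthogonal projection $\Pi$ onto
\[
PW=\{f\in L^2(\R):\ f\text{ has spectrum in }[-1/2,1/2]\}.
\]

Let $\BL_b$ be the space of real continuous functions that are $O(x^{-2})$ at
infinity and have spectrum in $[-b,b]$. A useful element of $\BL_1$ is
\begin{equation}\label{eq:g0}
g_0(x)=S(x)^2+S(x-1/2)^2\ \ge\ \frac1{\pi^2(|x|+1/2)^2}.
\end{equation}

\subsection{The exclusion equilibrium as a quadrature rule}

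Let $\Lambda=h^{-1}\Z$. The kernel $K(x,y)=h^{-1}S(x-y)$ is the orthogonal
projection of $\ell^2(\Lambda)$ onto the space $H$ of restrictions to $\Lambda$
of functions in $PW$. Its determinantal process $\lat$ is the discrete sine
process. It is the local limit of the exclusion equilibrium of \cite{Off} when
$N/L\to1/h$.

\begin{prop}[Lagarias--Rodgers]\label{prop:quad}
The process $\lat$ belongs to $\T_B$.
\end{prop}

\subsection{Multiplicative weights}

For a function $F$, set
\[
W_F(u)=\prod_jF(u_j)\qquad\text{and}\qquad Z(F)=\E\,W_F(\sine).
\]

\begin{prop}\label{prop:mult}
If $u\in\T_B$ and $f\in\BL_B$, then $\E\,W_{1+|f|}(u)<\infty$ and
\[
\E\,W_{1+f}(u)=Z(1+f)=\det(1+\Pi f\Pi).
\]
\end{prop}

Now let $0<\delta<B$ and $F=1+f$ with $0\le f\in\BL_{B-\delta}$. For
$u\in\T_B$, define the \emph{tilted} probability measure
\[
d\Q=Z(F)^{-1}\,W_F(u)\,d\Pp .
\]
Let $K_F$ be the orthogonal projection of $\ell^2(\Lambda)$ onto $\sqrt F\,H$.
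The unused bandwidth $\delta$ allows us to observe $u$ under $\Q$, and the
observations can be computed on the lattice.

\begin{prop}\label{prop:tilt}
Let $\varphi\in\BL_{\delta/2}$. The mean and variance of $u(\varphi)$ under $\Q$
do not depend on $u\in\T_B$, and
\begin{equation}\label{eq:tilt}
\E_\Q\,u(\varphi)=\sum_{y\in\Lambda}\varphi(y)K_F(y,y),\qquad
\operatorname{Var}_\Q u(\varphi)\le\sum_{y\in\Lambda}\varphi(y)^2 .
\end{equation}
One has $0\le K_F(y,y)\le1$. Suppose moreover that $f=p^2$, where $p\in L^2$ is
real with spectrum in $[-B/2,B/2]$. Then at every simple zero $y\in\Lambda$
of $p$,
\begin{equation}\label{eq:zero}
K_F(y,y)\le\frac{\pi^2h^2}{3\,p'(y)^2}.
\end{equation}
\end{prop}

\section{Supports and spacings: main results}\label{sec:spacing}

The two theorems below are proved in Section~\ref{sec:proofspacing}. The first
one applies to arbitrary supports.

\begin{theo}\label{thm:support}
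Let $u\in\T_B$. Every interval of length greater than $1/h$ contains a point of
$u$ with positive probability.
\end{theo}

\begin{theo}\label{thm:spacing}
Let $u\in\T_B$.
\begin{enumerate}
\item For every $m>1/h$, with positive probability $u$ has two points, possibly
equal, at distance less than $m$.
\item For every $m<\infty$, with positive probability $u$ has two consecutive
points at distance greater than $m$.
\end{enumerate}
\end{theo}

These statements imply Theorem~\ref{thm:intro1}. By Theorem~\ref{thm:support}, a
process of $\T_B$ carried by $a\Z$ has $a\le1/h$. Conversely, if $a\le1/h$, then
Proposition~\ref{prop:quad} at bandwidth $1/a-1\ge B$ gives such a process.
Theorem~\ref{thm:spacing} gives $\mu(B)\le1/h$ and $\lambda(B)=\infty$, and all
the spacings of $\lat$ are at least $1/h$.

\section{Large deviations: main results}\label{sec:ldp}

The results of this section are proved in Section~\ref{sec:proofldp}.

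\subsection{Preliminaries}

For $\ell>0$, consider the rescaled measure
\[
u_\ell=\frac1\ell\sum_j\delta_{u_j/\ell}.
\]
Locally finite measures on $\R$ carry the vague topology.

\begin{defin}
A \emph{profile} is a function $\rho:\R\to[0,h)$ with finitely many steps such
that $\sigma=\rho-1$ has bounded support and $\int\sigma=0$. Its energy is
\[
\En(\rho)=-\iint\log|t-s|\,\sigma(t)\sigma(s)\,dt\,ds
=\frac12\int\frac{|\widehat\sigma(\xi)|^2}{|\xi|}\,d\xi .
\]
We identify $\rho$ with the measure $\rho(t)\,dt$.
\end{defin}

For real functions $V,V'\in H^1(\R)$, set
\[
\langle V,V'\rangle=\int|\xi|\,\widehat V(\xi)\overline{\widehat{V'}(\xi)}\,d\xi,
\qquad\|V\|^2=\langle V,V\rangle .
\]
This norm is dominated by the $H^1$ norm. If $V$ is also integrable, set
\[
\G(V)=\int V+\tfrac12\|V\|^2 .
\]
A change of variables gives $\G(\ell V(\cdot/\ell))=\ell^2\G(V)$.

The \emph{potential} of a profile is
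\[
V_\rho=2U,\qquad U(t)=-\int\log|t-s|\,\sigma(s)\,ds .
\]
It lies in $H^1(\R)$ and satisfies $\widehat{V_\rho}=\widehat\sigma/|\xi|$.
Hence $\langle V,V_\rho\rangle=\int V\sigma$ and $\En(\rho)=\frac12\|V_\rho\|^2$,
so that
\begin{equation}\label{eq:square}
\G(V)=\int\rho V-\En(\rho)+\tfrac12\|V-V_\rho\|^2 .
\end{equation}

\subsection{Universality of the rate below the exclusion threshold}

\begin{theo}\label{thm:ldp}
Let $\rho$ be a profile.
\begin{enumerate}
\item Let $\mathcal N$ be a neighbourhood of $\rho$. Let $I_0$ be either empty or
a compact interval contained in the interior of an interval on which $\rho=0$.
Then
\[
\liminf_{\ell\to\infty}\frac1{\ell^2}\log\inf_{u\in\T_B}
\Pp\big(u_\ell\in\mathcal N,\ u(\ell I_0)=0\big)\ \ge\ -\En(\rho).
\]
\item For every $\eta>0$ there is a neighbourhood $\mathcal N$ of $\rho$ such
that
\[
\limsup_{\ell\to\infty}\frac1{\ell^2}\log\sup_{u\in\T_B}
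\Pp\big(u_\ell\in\mathcal N\big)\ \le\ -\En(\rho)+\eta .
\]
\end{enumerate}
\end{theo}

The threshold $h$ cannot be raised. If a density exceeds $h$ on an interval,
then $\lat_\ell$ stays outside one of its neighbourhoods for all large $\ell$.

Optimizing over the profile gives the cost of voids and of packed clusters. The
first assertion below is Theorem~\ref{thm:intro2}.

\begin{theo}\label{thm:sharp}
One has
\begin{equation}\label{eq:void}
\lim_{\ell\to\infty}\frac1{\ell^2}\log\inf_{u\in\T_B}\Pp\big(u([0,\ell])=0\big)
=h^2\log\cos\frac\pi{2h},
\end{equation}
and $\lat$ attains this rate. For every $\eps>0$,
\begin{equation}\label{eq:packed}
\liminf_{\ell\to\infty}\frac1{\ell^2}\log\inf_{u\in\T_B}
\Pp\big(u([0,\ell])\ge(h-\eps)\ell\big)\ \ge\ h^2\log\sin\frac\pi{2h}.
\end{equation}
\end{theo}

The next statement applies, for instance, to a deterministic sequence seen from
a random origin.

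\begin{coro}\label{coro:zeta}
Let $u^{(k)}$ be point processes. Suppose that, for every $n$ and every test
function $\eta$ allowed in \eqref{eq:mimic}, the left-hand side of
\eqref{eq:mimic} for $u^{(k)}$ converges absolutely and tends to the right-hand
side as $k\to\infty$. Then, as $\ell\to\infty$,
\[
\liminf_{k\to\infty}\Pp\big(u^{(k)}([0,\ell])=0\big)
\ge\Big(\cos\frac\pi{2h}\Big)^{h^2\ell^2(1+o(1))}.
\]
\end{coro}

Thus, if the normalized ordinates of zeta zeros had the correlations of the sine
process in the cubes $[-B,B]^n$, for a single $B>0$ and all $n$, then their
spacings would be unbounded.

\subsection{Sketch of the proof and key lemmas}

The natural way to impose the profile $\rho$ is to tilt by
$\exp(\ell V_\rho(x/\ell))$, but this function is not band-limited. We replace it
by $1+p^2$, where the zeros of the entire function $p$ have density close to
$h-\rho(x/\ell)$. These zeros play the role of the empty sites in
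\eqref{eq:ring}. Their density must be nonnegative, and this is the origin of
the constraint $\rho<h$.

The first two lemmas concern the sine process alone and follow standard lines.
Together they determine $Z(1+p^2)$ to leading order.

\begin{lem}\label{lem:gauss}
If $g\in\BL_b$ for some $b$, then $\log Z(e^g)\le\G(g)$.
\end{lem}

\begin{lem}\label{lem:trial}
Let $\rho$ be a profile. There is a constant $C$ such that, for all $\ell\ge2$
and all continuous $F\ge1$ with $F-1$ integrable,
\[
\log Z(F)\ge\int\rho(x/\ell)\log F(x)\,dx-\ell^2\En(\rho)-C\ell\log\ell .
\]
\end{lem}

The next lemma provides the weights. Its last point is what produces intervals
that are exactly empty.

\begin{lem}\label{lem:weights}
Let $\rho$ be a profile, let $I$ be a compact interval, possibly empty, on which
$\rho=0$, and let $\eps>0$. There exist $\delta\in(0,B)$, a compactly supported
function $0\le V\in H^1(\R)$ with $\|V-V_\rho\|\le\eps$, and, for large $\ell$,
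real entire functions $p=p_\ell\in L^2(\R)$ with spectrum in $[-B/2,B/2]$, such
that
\[
F(x)=1+p(x)^2\qquad\text{and}\qquad\widetilde F(x)=1+|p(x+i)|^2
\]
have the following properties.
\begin{enumerate}
\item The functions $F-1$ and $\widetilde F-1$ belong to $\BL_{B-\delta}$.
\item For every $c>0$ and all large $\ell$, both $\log F(\ell t)$ and
$\log\widetilde F(\ell t)$ are at most $\ell\,[V(t)+c/(1+t^2)]$ for all
$t\in\R$.
\item One has $\int\rho(x/\ell)\log F(x)\,dx\ge\ell^2\int\rho V-O(\ell\log\ell)$,
and $\log\widetilde F(\ell t)\ge\ell V(t)-O(\log\ell)$ uniformly in $t$.
\item If $I'$ is a compact interval in the interior of $I$ and $\ell$ is large,
then $p(y)=0$ and $|p'(y)|\ge e^{\ell/3}$ for all $y\in\Lambda\cap\ell I'$.
\end{enumerate}
\end{lem}

The last lemma exhibits the optimal shape of a void. It is bordered by two
saturated regions.

\begin{lem}\label{lem:profile}
For every $r\in(0,h)$ there is a piecewise continuous function
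$\varrho_r:\R\to[0,h]$ that vanishes on $[-1,1]$ and such that
$\sigma=\varrho_r-r$ satisfies $\sigma(t)=O(t^{-2})$, $\int\sigma=0$ and
\[
\frac12\int\frac{|\widehat\sigma(\xi)|^2}{|\xi|}\,d\xi
=-4h^2\log\cos\frac{\pi r}{2h}.
\]
\end{lem}

\section{Proofs of the results in Section \ref{sec:model}}\label{sec:proofmodel}

In this section and the next, $\chi$ is a fixed real Schwartz function with
spectrum in $[-1,1]$ and $\chi(0)=1$.

\begin{proof}[Proof of Proposition \ref{prop:quad}]
We recall the argument for completeness. In each term of $\det[S(x_i-x_j)]$, a
given variable occurs in at most two nonconstant factors. The determinant
therefore has spectrum in $[-1,1]^n$, and $\eta\cdot\det[S(x_i-x_j)]$ is a
Schwartz function with spectrum in $[-h,h]^n$. Its Fourier transform is
continuous, so it vanishes at every nonzero point of $h\Z^n$. Poisson summation
gives
\[
\int_{\R^n}\eta(x)\det[S(x_i-x_j)]\,dx
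=\sum_{x\in\Lambda^n}\eta(x)\det[K(x_i,x_j)],
\]
which is \eqref{eq:mimic} for $\lat$. The local counts of $\lat$ are bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mult}]
For $0<\eps<1/2$, the function $f_\eps(x)=f((1-\eps)x)\chi(\eps Bx)$ is a
Schwartz function with spectrum in $[-B,B]$. It is bounded by $C/(1+x^2)$
uniformly in $\eps$, and it tends to $f$ pointwise as $\eps\to0$. By the uniform
local moments and dominated convergence, \eqref{eq:mimic} holds for
$\eta=f^{\otimes n}$.

By \eqref{eq:g0}, some multiple $g$ of $g_0(B\,\cdot)$ satisfies
$|f|\le g\in\BL_B$. Expand the product $W_{1+g}(u)$, whose terms are nonnegative.
Hadamard's inequality $0\le\det[S(x_i-x_j)]\le1$ gives
\[
\E\,W_{1+g}(u)=\sum_{n\ge0}\frac1{n!}\int g^{\otimes n}\det[S(x_i-x_j)]\,dx
\le e^{\int g}<\infty .
\]
We may therefore integrate the expansion of $W_{1+f}(u)$ term by term. The result
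is the Fredholm series of $\det(1+\Pi f\Pi)$, and it does not depend on $u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tilt}]
Let $\psi\in\BL_\delta$ and $s\in\R$. Then $F(1+s\psi)-1\in\BL_B$, so
$\E_\Q\prod_j(1+s\psi(u_j))$ does not depend on $u$. The power series in $s$
converges absolutely, by domination with some $W_{1+g}$ as above. Its
coefficients of $s$ and $s^2$ are $\E_\Q u(\psi)$ and
$\frac12\E_\Q[u(\psi)^2-u(\psi^2)]$. Taking $\psi=\varphi$ and $\psi=\varphi^2$
shows that the first two moments of $u(\varphi)$ do not depend on $u$.

We compute them for $u=\lat$. The operator $KFK$ is invertible on $H$, because
$F\ge1$, and $K_F=\sqrt F\,K(KFK)^{-1}K\sqrt F$. For summable $\psi$,
\[
\E_\Q\prod_j(1+\psi(\lat_j))
=\frac{\det_H\big(KF(1+\psi)K\big)}{\det_H(KFK)}=\det(1+\psi K_F).
\]
Under $\Q$, the process $\lat$ is thus determinantal with kernel $K_F$. This gives
the formula for the mean. The variance equals
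\[
\sum_y\varphi(y)^2K_F(y,y)-\sum_{x,y}\varphi(x)\varphi(y)|K_F(x,y)|^2 .
\]
The double sum is nonnegative by Schur's product theorem, and
$0\le K_F(y,y)\le1$ since $K_F$ is an orthogonal projection. This proves
\eqref{eq:tilt}.

Finally, let $p(y)=0$, so that $F(y)=1$. By the definition of $K_F$,
\[
K_F(y,y)=\sup_{0\ne q\in PW}\frac{|q(y)|^2}{\sum_{x\in\Lambda}F(x)|q(x)|^2}.
\]
The function $pq\in L^2$ has spectrum in $[-h/2,h/2]$. By Parseval's identity, the
denominator is at least $\sum_\Lambda|pq|^2=h\int|pq|^2$. Fourier inversion and
the Cauchy--Schwarz inequality give
\[
|p'(y)q(y)|^2=|(pq)'(y)|^2\le\frac{\pi^2h^3}3\int|pq|^2 ,
\]
and \eqref{eq:zero} follows.
\end{proof}

\section{Proofs of the results in Section \ref{sec:spacing}}\label{sec:proofspacing}

\begin{proof}[Proof of Theorem \ref{thm:support}]
After a translation, suppose that $u$ almost surely has no point in $(-c,c)$,
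where $c>1/(2h)$.

\medskip
\noindent\emph{A positivity constraint.} Let $\Gamma\in\BL_B$ be nonnegative
outside $(-c,c)$. By Proposition~\ref{prop:mult}, for all $s>0$,
\[
\det(1+s\,\Pi\Gamma\Pi)=\E\,W_{1+s\Gamma}(u)\ge1 .
\]
The self-adjoint trace class operator $\Pi\Gamma\Pi$ therefore has no negative
eigenvalue, since such an eigenvalue would make the determinant vanish for some
$s>0$. Hence
\begin{equation}\label{eq:positive}
\int\Gamma\,|q|^2\ge0\qquad\text{for all }q\in PW.
\end{equation}

\noindent\emph{Particles and holes.} For large $T$, set
\[
N=\lceil T\rceil-1,\qquad M=\lfloor BT\rfloor,\qquad h_1=\frac{N+M}T,\qquad
y_k=\frac{k+1/2}{h_1}.
\]
Since $h_1\to h$, we can fix $T$ such that $M\ge2$ and $y_0<c$. Up to a nonzero
constant factor,
\[
\cos(\pi h_1x)=\prod_{k=-1}^{N+M-2}\sin\frac{\pi(x-y_k)}T=P(x)\,R(x),
\]
where $P$ is the product of the first $M$ factors and $R$ is the product of the
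other $N$. The function $P$ vanishes at $y_0$ and at $y_{-1}=-y_0$, and it has
exponential type $\pi M/T\le\pi B$. Therefore
\[
\Gamma(x)=(x^2-c^2)\Big(\frac{P(x)}{x^2-y_0^2}\Big)^2
\]
belongs to $\BL_B$ and is nonnegative outside $(-c,c)$. The function $R$ has type
$\pi N/T<\pi$, so $q(x)=R(x)\chi(\eps x)$ belongs to $PW$ for small $\eps$.

Insert these functions into \eqref{eq:positive} and let $\eps\to0$. With
$g(x)=\cos(\pi h_1x)/(x^2-y_0^2)$, dominated convergence gives
\begin{equation}\label{eq:contra}
0\le\int(x^2-c^2)g^2=\int(x^2-y_0^2)g^2-(c^2-y_0^2)\int g^2 .
\end{equation}
The function $(x^2-y_0^2)g^2$ belongs to $\BL_{h_1}$ and vanishes at every $y_k$.
By Poisson summation, its integral is zero. The right-hand side of
\eqref{eq:contra} is therefore negative, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spacing}]
We use the first part of Theorem~\ref{thm:ldp}, whose proof does not rely on the
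present section.

Let $0<\eps<B/2$. Choose a profile equal to $h-\eps$ on $[0,1]$, and a continuous
function $0\le\varphi\le\one_{[0,1]}$ with $\int\varphi\rho>h-2\eps$. The measures
that give $\varphi$ a mass greater than $h-2\eps$ form a neighbourhood of $\rho$.
For large $\ell$, we thus have $u([0,\ell])>(h-2\eps)\ell$ with positive
probability. On this event, two points are at distance at most
$\ell/((h-2\eps)\ell-1)$. This is less than $m$ if $\eps$ is small and $\ell$ is
large.

For the second assertion, choose a profile that vanishes on $[-2,2]$ and take
$I_0=[-1,1]$. The measures that charge both $(-\infty,-2)$ and $(2,\infty)$ form
a neighbourhood of $\rho$. For large $\ell$, with positive probability, $u$ has no
point in $[-\ell,\ell]$ and has points on both sides of this interval.
\end{proof}

\section{Proofs of the results in Section \ref{sec:ldp}}\label{sec:proofldp}

\subsection{Proofs of Lemmas \ref{lem:gauss} and \ref{lem:trial}}

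Let $\E_n$ denote expectation for the CUE with $n$ points on the circle $\R/n\Z$.
Its density is proportional to $\prod_{i\ne j}|\sin(\pi(x_i-x_j)/n)|$, and it is
determinantal with kernel $S_n(x)=\sin(\pi x)/(n\sin(\pi x/n))$. The correlation
functions are bounded by $1$ and converge locally uniformly to those of $\sine$.
Consequently $\E_nW_F\to Z(F)$ whenever $F-1$ is bounded and compactly supported.

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
For a real smooth function $g$ on the circle with Fourier coefficients $g_k$, the
normalized Toeplitz determinants $e^{-ng_0}D_n(e^g)$ increase with $n$ to the
strong Szeg\H o limit $\exp\sum_{k\ge1}k|g_k|^2$ \cite[Chapter 6]{Sim}. For
$g\in C_c^\infty(\R)$ and large $n$, Heine's formula then gives
\[
\log\E_nW_{e^g}\le\int g+\frac1n\sum_{k\ge1}\frac kn\,\big|\widehat g(k/n)\big|^2 .
\]
The right-hand side tends to $\G(g)$, which proves the bound in this case.

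If $g\in\BL_b$, multiply it by smooth cutoffs $\theta(\cdot/R)$, where $\theta=1$
near $0$. These functions converge to $g$ in $L^1$ and in $H^1$, and their linear
statistics converge almost surely. Fatou's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:trial}]
Since $F\ge1$, monotone convergence allows us to assume that $F=1$ outside a
bounded interval, with $F$ bounded and measurable. Let $[-A,A]$ contain the
support of $\sigma$, and write $\sigma_\ell=\sigma(\cdot/\ell)$.

Let $\tau$ be the increasing map that transports Lebesgue measure to
$\rho(x/\ell)\,dx$ and is the identity outside $[-A\ell,A\ell]$. It is injective
and piecewise affine, with jumps where $\rho$ vanishes. Its slopes belong to a
finite subset of $(0,\infty)$ that does not depend on $\ell$, and
$|\tau(x)-x|\le2A\ell$. For large $n$, regard $\tau$ as a map of $\R/n\Z$ and set
\[
k(x,y)=\log\left|\frac{\sin(\pi(\tau(x)-\tau(y))/n)}{\sin(\pi(x-y)/n)}\right|.
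\]
Restrict the integral defining $\E_nW_F$ to the configurations in the image of
$\tau$, change variables, and apply Jensen's inequality. This gives
\begin{align*}
\log\E_nW_F
&\ge\E_n\Big[\sum_j\log F(\tau(x_j))+\sum_j\log\tau'(x_j)
+\sum_{i\ne j}k(x_i,x_j)\Big]\\
&=\int\rho(x/\ell)\log F(x)\,dx+O(\ell)
+\iint k(x,y)\big(1-S_n(x-y)^2\big)\,dx\,dy .
\end{align*}

The integral of $\log|\sin(\pi(x-y)/n)|$ over $y$ does not depend on $x$, and
$\int\sigma_\ell=0$. Hence
\[
\iint k=\iint\log\Big|\sin\frac{\pi(x-y)}n\Big|\,\sigma_\ell(x)\sigma_\ell(y)\,dx\,dy
\ \xrightarrow[n\to\infty]{}\ -\ell^2\En(\rho).
\]

It remains to bound $\iint kS_n^2$ from above. Let $d$ be the distance from $x$ to
$y$ on the circle. We have $k(x,y)\le\log(1+C\ell/d)$ and
$S_n(x-y)^2\le\min(1,d^{-2})$. Moreover $k(x,y)=0$ unless $x$ or $y$ lies in
$[-A\ell,A\ell]$. Thus $\iint kS_n^2\le C\ell\log\ell$ uniformly in $n$, and we
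may let $n\to\infty$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:weights}}

\noindent\emph{The density of zeros.} Choose a compact interval $J$ of length
$|I|+1$ that is disjoint from the support of $\sigma$. Choose $A$ such that
$[-A,A]$ contains $I$, $J$ and that support. For small $\delta>0$, set
$B'=B-\delta$ and
\[
\nu=1+B'-\rho+\delta(\one_I-\one_J)\qquad\text{on }[-A,A].
\]
Since $\max\rho<h$, this step function is nonnegative when $\delta$ is small. It
equals $h$ on $I$. With $C_0=1+\sup|U|$, define
\[
w(t)=C_0+\int_{-A}^A\log|t-s|\,(\nu(s)-B')\,ds
\qquad\text{and}\qquad V=2\max(w,0).
\]

Write $\langle t\rangle=\sqrt{1+t^2}$. Since $\int(\one_I-\one_J)=-1$, we have
\begin{equation}\label{eq:w}
w(t)=C_0+U(t)-\delta\log\langle t\rangle+\delta w_1(t),
\end{equation}
where $w_1$ does not depend on $\delta$. Both $U$ and $w_1$ are bounded and lie in
$H^1(\R)$. At infinity they are $O(1/|t|)$, and their derivatives are
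$O(t^{-2})$. In particular, $V$ lies in $H^1(\R)$ and has compact support.

\medskip
\noindent\emph{The choice of $\delta$.} Let
$\theta(t)=\max(C_0-\delta\log\langle t\rangle,0)$. By \eqref{eq:w},
\[
\tfrac12(V-V_\rho)
=\max\big(C_0-\delta\log\langle t\rangle+\delta w_1,\,-U\big)=\theta+e,
\]
which defines the remainder $e$.

For any finite-energy extension of $\theta$ to the upper half-plane, the
Dirichlet integral is at least that of the harmonic extension, namely
$2\pi\|\theta\|^2$. The extension $\max(C_0-\delta\log|z+i|,0)$ has Dirichlet
integral at most $\pi C_0\delta$. Hence $\|\theta\|^2\le C_0\delta/2$.

Suppose that $\delta\sup|w_1|\le1/4$. On the set
$\langle t\rangle\le e^{1/(4\delta)}$, we have $w\ge1/2$ and $e=\delta w_1$.
Outside this set, $|e|+|e'|\le C/|t|$ almost everywhere, with $C$ independent of
$\delta$. Thus $e\to0$ in $H^1$ as $\delta\to0$.

We now fix $\delta$ so small that $\|V-V_\rho\|\le\eps$ and $w\ge1/2$ on $I$.

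\medskip
\noindent\emph{The entire function.} Divide $[-A,A]$ into intervals
$I_1,\dots,I_m$ on which $\nu$ takes constant values $\nu_1,\dots,\nu_m$. If $I$
is not empty, let it be one of them. Set $Y_k=\nu_k^{-1}\Z\cap\ell I_k$, with
$Y_k$ empty if $\nu_k=0$. The set attached to $I$ is then $\Lambda\cap\ell I$.
Split $B'^{-1}\Z$ into its part $Y_0$ inside $[-A\ell,A\ell]$ and its part
$Y_\infty$ outside. Define
\[
p(z)=e^{C_0\ell}\,\ell^{\delta\ell}\,
\frac{\sin(\pi B'z)}{\prod_{y\in Y_0}(z-y)}\ \prod_{k=1}^m\prod_{y\in Y_k}(z-y).
\]
This is a real entire function of exponential type $\pi B'$.

Let $z=x$ or $z=x+i$ with $x$ real, and put
$d(z,Y)=\min(1,\operatorname{dist}(z,Y))$. For a fixed $\kappa>0$ and
$Y=\kappa^{-1}\Z\cap[a,b]$ with $|a|,|b|\le A\ell$, we claim that
\begin{equation}\label{eq:riemann}
\sum_{y\in Y}\log|z-y|
=\kappa\int_a^b\log|x-y|\,dy+\log d(z,Y)+O\big(\log(\ell+|x|)\big).
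\end{equation}
To see this, replace both logarithms by $\log\max(|x-y|,1)$. The integral changes
by $O(1)$. The sum changes by $\log d(z,Y)+O(1)$, because the points of $Y$ are
separated and $\log|x+i-y|-\log|x-y|=O(|x-y|^{-2})$. The new function of $y$ has
supremum and total variation $O(\log(\ell+|x|))$ on $[a,b]$, and these bound the
error of its Riemann sum. This proves \eqref{eq:riemann}.

We also have $\log|\sin(\pi B'z)|=\log d(z,Y_0)+\log d(z,Y_\infty)+O(1)$. Adding
these estimates and using $\int_{-A}^A(\nu-B')=-\delta$, we obtain
\begin{equation}\label{eq:logp}
\log|p(z)|=\ell\,w(x/\ell)+\sum_{k\in\{1,\dots,m,\infty\}}\log d(z,Y_k)
+O\big(\log(\ell+|x|)\big).
\end{equation}
The sum over $k$ is nonpositive, and it is zero when $z=x+i$.

\medskip
\noindent\emph{Verification of the four properties.} Choose $R\ge2$ such that
$w(t)\le-\frac\delta2\log|t|$ for $|t|\ge R$. For these $t$, \eqref{eq:logp} gives
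\begin{equation}\label{eq:tail}
p(\ell t)^2+|p(\ell t+i)|^2\le(\ell|t|)^C\,|t|^{-\delta\ell}.
\end{equation}
For large $\ell$, the functions $p(x)^2$ and $p(x+i)p(x-i)$ are therefore
$O(x^{-2})$. They have type $2\pi B'$, which proves the first property.

For $|t|\le R$, \eqref{eq:logp} bounds $\log F(\ell t)$ and
$\log\widetilde F(\ell t)$ by $\ell V(t)+O(\log\ell)$. For $|t|\ge R$, we use
\eqref{eq:tail} and $\log(1+s)\le s$. This proves the second property.

On the bounded set where $w(x/\ell)>0$, we use $\log F\ge2\log|p|$, and elsewhere
we use $\log F\ge0$. Each function $\log d(x,Y_k)$ has integral $O(\ell)$ over
$[-R\ell,R\ell]$. This gives the first half of the third property. The second half
follows in the same way from \eqref{eq:logp} with $z=x+i$.

Finally, let $y\in\Lambda\cap\ell I'$. Then $y$ belongs to the set $Y_k$ attached
to $I$, and for large $\ell$ it is at distance at least $1$ from the other sets.
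Subtract $\log|x-y|$ from \eqref{eq:logp} and let $x\to y$. We get
$\log|p'(y)|\ge\ell/2-O(\log\ell)$, which proves the fourth property.\qed

\subsection{Proof of Theorem \ref{thm:ldp}}

\noindent\emph{Band-limited envelopes.} Let $\varphi$ be continuous and compactly
supported. Take a real Schwartz function $k$ with integral $1$ and spectrum in
$[-1,1]$, and put $k_b=b\,k(b\,\cdot)$. Then
$e_b=\sup_t(1+t^2)|\varphi*k_b-\varphi|(t)$ tends to $0$ as $b\to\infty$. By
\eqref{eq:g0}, for a suitable absolute constant $C$ and $b\ge1$, the functions
\[
\varphi^\pm=\varphi*k_b\pm C(e_b+1/b)\,g_0
\]
belong to $\BL_b$ and satisfy $\pm(\varphi^\pm-\varphi)\ge b^{-1}/(1+t^2)$. They
converge to $\varphi$ in $L^1$, and also in $H^1$ if $\varphi\in H^1$.

\medskip
\noindent\emph{The weights.} Let $I$ be a compact interval on which $\rho=0$ and
whose interior contains $I_0$. Take $I$ empty if $I_0$ is empty, and also for the
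upper bound. Fix $\eps\in(0,1)$, and let $\delta,V,p,F,\widetilde F$ be given by
Lemma~\ref{lem:weights}. By \eqref{eq:square}, we can choose an upper envelope
$V^+\in\BL_b$ of $V$ such that
\begin{equation}\label{eq:Vplus}
\|V^+-V_\rho\|\le2\eps,\qquad\int\rho V^+\le\int\rho V+\eps,\qquad
\G(V^+)\le\int\rho V-\En(\rho)+\eps^2 .
\end{equation}
For large $\ell$, the second property in Lemma~\ref{lem:weights} gives
\begin{equation}\label{eq:env}
\log F(x)\le\ell V^+(x/\ell)\qquad\text{and}\qquad
\log\widetilde F(x)\le\ell V^+(x/\ell).
\end{equation}
Lemma~\ref{lem:trial} and the third property give
\begin{equation}\label{eq:Zlow}
\ell^{-2}\log Z(F)\ \ge\ \int\rho V-\En(\rho)-o(1)\ \ge\ \G(V^+)-\eps^2-o(1).
\end{equation}
All the estimates below are uniform in $u\in\T_B$.

\medskip
\noindent\emph{The upper bound.} Let $\varphi=\max(V-c,0)$, where $c>0$ is so small
that $\int\rho\varphi\ge\int\rho V-\eps$. For large $\ell$, we have
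$\log\widetilde F(x)\ge\ell\varphi(x/\ell)$ for all $x$, and hence
$W_{\widetilde F}(u)\ge\exp(\ell^2u_\ell(\varphi))$.
Proposition~\ref{prop:mult}, Lemma~\ref{lem:gauss} and \eqref{eq:env} give
\[
\E\,W_{\widetilde F}(u)=Z(\widetilde F)\le\exp\big(\ell^2\G(V^+)\big).
\]
By Markov's inequality and \eqref{eq:Vplus},
\[
\Pp\Big(u_\ell(\varphi)>\int\rho\varphi-\eps\Big)
\le\exp\big(\ell^2(-\En(\rho)+3\eps)\big).
\]
The event on the left says that $u_\ell$ lies in a fixed neighbourhood of $\rho$.
Taking $\eps\le\eta/3$ proves the second part of the theorem.

\medskip
\noindent\emph{The profile under the tilt.} Let $\Q$ be the tilt by $F$. Fix a
function $\psi\in\BL_{b'}$ for some $b'$. For large $\ell$, we have
$\psi(\cdot/\ell)\in\BL_{\delta/2}$. By Proposition~\ref{prop:tilt}, the variance
of $u_\ell(\psi)$ under $\Q$ is $O(1/\ell)$, and its mean $m_\ell$ does not depend
on $u$.

We estimate $m_\ell$ by taking $u=\sine$. For $s\in\R$, Jensen's inequality,
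\eqref{eq:env} and Lemma~\ref{lem:gauss} give
\[
s\,\ell^2m_\ell\le\log Z\big(Fe^{s\ell\psi(\cdot/\ell)}\big)-\log Z(F)
\le\ell^2\G(V^++s\psi)-\log Z(F).
\]
Since $\int\psi+\langle V_\rho,\psi\rangle=\int\rho\psi$, \eqref{eq:Zlow} turns
this into
\[
s\Big(m_\ell-\int\rho\psi\Big)
\le s\langle V^+-V_\rho,\psi\rangle+\frac{s^2}2\|\psi\|^2+\eps^2+o(1).
\]
Take $s=\pm\eps$, and use \eqref{eq:Vplus} and Chebyshev's inequality. We obtain
\begin{equation}\label{eq:conc}
\Q\Big(\Big|u_\ell(\psi)-\int\rho\psi\Big|\le\eps\,(2+\|\psi\|)^2\Big)
\ \xrightarrow[\ell\to\infty]{}\ 1 .
\end{equation}

The neighbourhood $\mathcal N$ contains all the measures $m$ that satisfy finitely
many conditions $|m(\varphi_i)-\int\rho\varphi_i|<\eta$, with $\varphi_i$
continuous and compactly supported. Choose envelopes $\varphi_i^\pm$ with
$\int\rho(\varphi_i^+-\varphi_i^-)<\eta/2$. They do not depend on $\eps$, so we may
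assume that $\eps(2+\|\varphi_i^\pm\|)^2<\eta/2$. Then \eqref{eq:conc} gives
$\Q(u_\ell\in\mathcal N)\to1$.

We also apply \eqref{eq:conc} to $\psi=V^+$, whose norm is at most
$\|V_\rho\|+2$. With \eqref{eq:env} and \eqref{eq:Vplus}, this shows that, with
$\Q$-probability tending to $1$,
\begin{equation}\label{eq:Wup}
\log W_F(u)\le\ell^2u_\ell(V^+)\le\ell^2\Big(\int\rho V+C\eps\Big),
\end{equation}
where $C$ depends only on $\rho$.

\medskip
\noindent\emph{The void under the tilt.} Suppose that $I_0$ is not empty. Choose a
compact interval $I'$ in the interior of $I$ whose own interior contains $I_0$.
Let $\psi_0\ge0$ be a Schwartz function with spectrum in $[-\delta/2,\delta/2]$
such that $\psi_0\ge1$ on $[0,1]$. A multiple of the square of a dilate of $\chi$
has these properties. Set
\[
\varphi_\ell(x)=\sum_{k\in\Z:\ [k,k+1]\cap\ell I_0\ne\emptyset}\psi_0(x-k).
\]
Then $\varphi_\ell\in\BL_{\delta/2}$ and $\varphi_\ell\ge\one_{\ell I_0}$. By
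\eqref{eq:tilt}, \eqref{eq:zero} and the fourth property in
Lemma~\ref{lem:weights},
\[
\E_\Q\,u(\ell I_0)\le\sum_{y\in\Lambda}\varphi_\ell(y)K_F(y,y)
\le O\big(\ell e^{-2\ell/3}\big)+\sum_{y\in\Lambda\setminus\ell I'}\varphi_\ell(y).
\]
The last sum tends to $0$, because $\psi_0$ decays rapidly and the distance from
$\ell I_0$ to the complement of $\ell I'$ is of order $\ell$. Hence
$\Q(u(\ell I_0)=0)\to1$.

\medskip
\noindent\emph{The lower bound.} Let $E$ be the event that $u_\ell\in\mathcal N$,
that $u(\ell I_0)=0$, and that \eqref{eq:Wup} holds. We have shown that
$\Q(E)\to1$. By \eqref{eq:Zlow} and \eqref{eq:Wup},
\[
\Pp(E)=Z(F)\,\E_\Q\big[\one_E/W_F(u)\big]
\ge\exp\big(-\ell^2(\En(\rho)+C\eps+o(1))\big).
\]
Since $\eps$ can be taken arbitrarily small, the first part of the theorem
follows.\qed

\subsection{Proofs of Lemma \ref{lem:profile}, Theorem \ref{thm:sharp} and
Corollary \ref{coro:zeta}}

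\begin{proof}[Proof of Lemma \ref{lem:profile}]
Let $\alpha=\pi r/(2h)\in(0,\pi/2)$ and $d=1/\cos\alpha$. On the upper half-plane,
the principal branch $m(z)=\sqrt{1-d^2/z^2}$ has positive real part. Therefore
\[
\Phi(z)=\log\frac{m(z)+i\tan\alpha}{m(z)-i\tan\alpha}
\]
is holomorphic there, with imaginary part in $(0,\pi)$. At infinity,
$\Phi(z)=2i\alpha+O(z^{-2})$. We define $\varrho_r=(h/\pi)\operatorname{Im}\Phi$
on the real line. Explicitly,
\[
\varrho_r(t)=
\begin{cases}
0, & |t|\le1,\\
h, & 1<|t|\le d,\\
\dfrac{2h}\pi\arctan\dfrac{|t|\tan\alpha}{\sqrt{t^2-d^2}}, & |t|>d.
\end{cases}
\]

The function $\Psi=h\Phi-i\pi r$ is $O(z^{-2})$ at infinity, and its imaginary part
is bounded with boundary values $\pi\sigma$. Hence
$\Psi(z)=\int\sigma(s)(s-z)^{-1}ds$, and the decay of $\Psi$ forces
$\int\sigma=0$.

The even function $U(t)=-\int\log|t-s|\,\sigma(s)\,ds$ tends to $0$ at infinity and
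satisfies $U'=\operatorname{Re}\Psi$. It follows that $U=0$ for $|t|\ge d$, and that
\[
U'(d\cos\theta)=h\log\frac{\sin(\alpha+\theta)}{\sin(\alpha-\theta)}
\qquad(0<\theta<\alpha).
\]
The only unbounded singularities of $\Psi$ are logarithmic, so Cauchy's theorem
gives $\int_\R t\,\Psi(t)^2dt=0$. Taking imaginary parts, we get
$\int_0^dt\,\sigma U'\,dt=0$.

The function $\sigma$ is constant on $(0,1)$ and on $(1,d)$, with a jump of $h$ at
$1$. Integrating by parts on these two intervals, we find that the energy equals
\[
\int_\R U\sigma=2\int_0^dU\sigma=-2hU(1)-2\int_0^dt\,\sigma U'\,dt=-2hU(1).
\]
A second integration by parts, with the primitive $\cos\alpha-\cos\theta$ of
$\sin\theta$, gives
\begin{align*}
-U(1)&=hd\int_0^\alpha\log\frac{\sin(\alpha+\theta)}{\sin(\alpha-\theta)}\,
\sin\theta\,d\theta
=2h\int_0^\alpha\frac{\sin\alpha}{\cos\theta+\cos\alpha}\,d\theta\\
&=2h\left[\log\frac{\cos((\theta-\alpha)/2)}{\cos((\theta+\alpha)/2)}\right]_0^\alpha
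=-2h\log\cos\alpha .
\end{align*}
The energy is therefore $-4h^2\log\cos\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
If $\int\sigma=0$, then
$|\widehat\sigma(\xi)|\le C|\xi|^{1/2}\int|t|^{1/2}|\sigma(t)|\,dt$. Separating
$|\xi|\le1$ from $|\xi|>1$, we see that the energy is continuous on functions of
mean zero for the norm
\[
\|\sigma\|_{L^2}+\int(1+|t|)^{1/2}|\sigma(t)|\,dt .
\]
In this norm, $\varrho_1-1$ is a limit of functions $\rho-1$, where $\rho$ is a
profile vanishing on $[-1,1]$. To obtain them, truncate and approximate by step
functions with values in $[0,h)$. Then restore the condition $\int(\rho-1)=0$ on a
fixed interval where $\varrho_1$ is bounded away from $0$ and $h$.

Apply Theorem~\ref{thm:ldp} to such a profile, with $I_0=[-1+\eps,1-\eps]$. Since
$\T_B$ is invariant under translations,
\[
\liminf_{\ell\to\infty}\frac1{\ell^2}\log\inf_{u\in\T_B}\Pp\big(u([0,\ell])=0\big)
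\ge-\frac{\En(\rho)}{(2-2\eps)^2}.
\]
Letting $\eps\to0$ and $\rho\to\varrho_1$, Lemma~\ref{lem:profile} gives the lower
bound in \eqref{eq:void}.

For the upper bound, take $u=\lat$. The probability that $n$ consecutive sites are
empty is the $n\times n$ Toeplitz determinant of the indicator function of the arc
$[\pi/h,\,2\pi-\pi/h]$. By Widom's theorem \cite{Wid}, its logarithm is
$n^2\log\cos(\pi/(2h))+O(\log n)$. Since $[0,\ell]$ contains $n=h\ell+O(1)$ sites,
\eqref{eq:void} follows.

For \eqref{eq:packed}, we exchange particles and holes. The function
$h-\varrho_B$ equals $h$ on $[-1,1]$ and tends to $1$ at infinity. Its energy is
\[
-4h^2\log\cos\frac{\pi B}{2h}=-4h^2\log\sin\frac\pi{2h}.
\]
As above, it is a limit of profiles that exceed $h-\eps/2$ on $[-1,1]$. The
measures that give $(-1,1)$ a mass greater than $2(h-\eps)$ form a neighbourhood of
each of these profiles. Theorem~\ref{thm:ldp} then gives \eqref{eq:packed}.
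\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:zeta}]
Every bounded rapidly decreasing function has a nonnegative Schwartz majorant $g$
with spectrum in $[-B,B]$, namely a weighted sum of translates of a function such
as $\psi_0$ above. For such a $g$, the power $u^{(k)}(g)^n$ is bounded by a linear
combination of the sums in \eqref{eq:mimic} for $g^{\otimes m}$, $m\le n$. All the
moments of $u^{(k)}(g)$ are therefore bounded as $k\to\infty$, and the limiting
bounds do not change when $g$ is translated. It follows that the sequence
$u^{(k)}$ is tight and that every limit point $u$ has uniform local moments.

Given a test function $\eta$, we can choose $g$ such that
$|\eta(x)|\le\prod_ig(x_i)/(1+x_i^2)$. The moment bounds then give uniform
integrability and uniformly small tails. Hence \eqref{eq:mimic} passes to the
limit, and $u\in\T_B$.

The configurations with no point in $[0,\ell]$ form an open set for the vague
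topology. The conclusion follows from the portmanteau theorem and
\eqref{eq:void}.
\end{proof}

\end{document}
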